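\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Time-continuous energy-transport systems for optical lattices]
{Energy-transport systems for optical lattices: global existence, asymptotics, regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The high-temperature energy-transport equations of Braukhoff and J\"ungel for fermions in an optical lattice are analyzed on the torus. The particle density diffuses at a rate proportional to the reverted energy, which may vanish and is absorbed by a quadratic gradient term. Previously, weak solutions were constructed only after discretization in time. Here, the global existence of energy-conserving weak solutions to the time-continuous system is proved in every space dimension, for large data and without positive lower bounds. The key tool is an energy identity for degenerate diffusion equations, obtained by averaging over many mollification scales. The solutions converge to a steady state, which is constant if and only if an explicit conserved quantity is nonnegative. For smooth positive data, the solution is smooth and unique in one space dimension, and also in higher dimensions if the initial density has small oscillation.
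\end{abstract}

\maketitle

\section{Introduction}

Ultracold fermions that move in the periodic potential of a standing laser wave realize the Hubbard model in the laboratory, and their transport can be observed directly \cite{SHR12}. When collisions dominate, the atomic cloud is described by diffusion equations for its particle and energy densities. Starting from a Boltzmann equation, Braukhoff and J\"ungel \cite{BrJu18} (see also \cite{Bra17}) formally derived such equations and expanded them to first order in the inverse temperature. They arrived at the system
\begin{align}
  \pa_t n &= \diver\big(a(n)W\na n\big), \label{1.n}\\
  \pa_t W &= \kappa\diver\big(a(n)\na W\big)-Ua(n)W|\na n|^2
  \quad\mbox{in }\T^d,\ t>0, \label{1.w}
\end{align}
with initial conditions $n(0)=n^0$, $W(0)=W^0$. Here, $n$ is the particle density, $W\ge0$ is the reverted energy, $U>0$ is the interaction strength, $\T^d$ is the torus of unit measure, and
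$$
  a(n)=\frac{1}{g(n)},\quad g(n)=n(1-\eta n),\quad 0<\eta\le1,\quad
  \kappa=\frac{2d-1}{2d}.
$$
Formally, the integrals of $n$ and of the total energy $W-\frac U2n^2$ are conserved.

Equation \eqref{1.n} degenerates where the other unknown $W$ vanishes, and the last term in \eqref{1.w} drives $W$ towards zero. This term is merely integrable. Along a sequence of approximate solutions, it could concentrate on the set $\{W=0\}$, where there is no gradient bound for $n$. We now describe our results.

\subsection*{Global weak solutions}

The main theorem of \cite{BrJu18} concerns one implicit Euler step for \eqref{1.n}--\eqref{1.w}, with data satisfying $\delta\le n^0\le(1-\delta)/\eta$ for some $\delta>0$. The energy equation is solved there in a renormalized sense, with test functions of the form $W\phi$, and the total energy satisfies an inequality. The limit of vanishing time step was left open, because strong convergence of the weighted gradient of $n$ could not be shown. We are not aware of a later solution of this problem.

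Results for related systems do not cover \eqref{1.n}--\eqref{1.w}. For semiconductor energy-transport models, the degeneracy is excluded by assumption \cite{DGJ97} or by a positive lower bound for the temperature \cite{JPR13,ZaJu15}. Mielke \cite{Mie21} studied a turbulence model in which the quadratic term has the opposite sign and the first diffusivity is $W^\alpha$. He obtained weak solutions for $\alpha<1$, and very weak solutions for $\alpha=1$ if the two diffusivities coincide.

We prove that the time-continuous system has a global weak solution in any dimension (Theorem \ref{thm.ex}). Both equations hold in the sense of distributions, and the total energy is conserved exactly. The bounds involving $\delta$ are replaced by the condition $a(n^0)\in L^1(\T^d)$.

As usual for quadratic gradient terms \cite{BoMu92}, strong convergence follows once the limit equation can be tested with its own solution. This requires an approximation of $n$ by smooth functions in a Sobolev space with weight $W$. Such an approximation is impossible for general weights \cite{Zhi98}, and it is available if $\sqrt W\in H^1$ \cite{CaFr96,GLLMT03}. We do not have this regularity. Equation \eqref{1.w} only gives the classical estimate for integrable right-hand sides \cite{BoGa89},
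\begin{equation}\label{1.level}
  \int_{\{W<\lambda\}}|\na W|^2dxdt\le C_0\lambda\quad\mbox{for all }\lambda>0,
\end{equation}
which misses $\na\sqrt W\in L^2$ by a logarithm. We recover the logarithm by averaging over the mollification parameter; see Proposition \ref{prop.en}. Maximal functions and averages over many scales are used in a similar spirit for transport equations \cite{BrJa18,CrDe08}.

\subsection*{Large-time behavior}

The simulations in \cite{BrJu18} indicate that $n$ tends to a nonconstant profile if the initial energy is small, and a heuristic explanation by energy conservation is given there. We prove this dichotomy and identify the threshold (Theorem \ref{thm.time}). Writing $\overline f=\int_{\T^d}fdx$ and $\Var f=\int_{\T^d}(f-\overline f)^2dx$, set
\begin{equation}\label{1.wstar}
  W_*=\overline{W^0}-\frac U2\Var n^0.
\end{equation}
If $W_*\ge0$, the solution converges to $(\overline{n^0},W_*)$. If $W_*<0$, it converges to $(n^\infty,0)$, where $\Var n^\infty=2|W_*|/U$. Nonconstant limits caused by a decaying diffusivity are also known for nutrient taxis systems \cite{Win21}.

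\subsection*{Classical solutions and uniqueness}

For $d=1$, the positivity of the time-discrete energy is shown in \cite{BrJu18} under a smallness condition that depends on the time step. For the time-continuous system with smooth positive data, we prove that no smallness is needed when $d=1$: the energy stays positive, and the weak solution is smooth and unique (Theorem \ref{thm.cl}). The proof rules out the formation of a jump in a monotone solution of \eqref{1.n} whose derivative dominates $|\pa_xn|$. For $d\ge2$, we reach the same conclusion if $n^0$ has small oscillation. We have not been able to remove this condition, and regularity for large data in $d\ge2$ remains open.

\bigskip\noindent
The energy identity is established in Section \ref{sec.en}. It is applied in Section \ref{sec.ex} to construct weak solutions and in Section \ref{sec.time} to determine their limits. Section \ref{sec.cl} treats classical solutions, and the Appendix contains a calculation needed there.

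\section{An energy identity for degenerate equations}\label{sec.en}

We set $Q_T=\T^d\times(0,T)$ for $0<T\le\infty$ and write $\|\cdot\|$ for the norm of $L^2(\T^d)$. Let $\sigma\ge0$ be a smooth even function of unit mass supported in $B_{1/2}$, let $\rho=\sigma*\sigma$, and let $\sigma_h$, $\rho_h$ be the corresponding mollifiers. Convolutions act on $x$ only.

Suppose that
\begin{equation}\label{2.reg}
  n,\ W\in L^\infty(Q_T),\quad W\ge0,\quad \na W,\ \na(Wn)\in L^2(Q_T).
\end{equation}
As in \cite{BrJu18,Mie21}, we give a meaning to the gradient of $n$ through
\begin{equation}\label{2.grad}
  W\na n=\na(Wn)-n\na W,
\end{equation}
and we put $\na n=0$ on $\{W=0\}$, where the right-hand side vanishes a.e. If $\chi$ is Lipschitz continuous and vanishes near zero, the product rule for $(\chi(W)/W)\cdot Wn$ shows that $\na(\chi(W)n)=\chi(W)\na n+n\na\chi(W)$ in the sense of distributions.

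\begin{proposition}[Energy identity]\label{prop.en}
Let $0<T\le\infty$. Assume that \eqref{2.reg} and \eqref{1.level} hold on $Q_T$, that $\sqrt W\in L^1(Q_T)$ and $\sqrt W\na n\in L^2(Q_T)$, and that
$$
  \pa_tn=\diver(\sqrt WF)\quad\mbox{for some }F\in L^2(Q_T).
$$
Suppose that $n(t)$ has weak limits $n(0)$ and $n(T)$ in $L^2(\T^d)$ at the end points. Then
\begin{equation}\label{2.en}
  \frac12\|n(T)\|^2+\int_{Q_T}F\cdot\sqrt W\na n\,dxdt=\frac12\|n(0)\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Set $n_h=\rho_h*n$. We first show that $\sqrt W\na n_h$ is bounded in $L^2(Q_T)$ along some sequence $h\to0$. Let $\MM$ be the Hardy--Littlewood maximal operator in $x$, which is bounded on $L^q(\T^d)$ for $q>1$.

{\em Step 1: Level sets.}
For $k\ge1$, define $\lambda_k=2^{-k}\|W\|_{L^\infty(Q_T)}$ and
$$
  E_k=\{\lambda_k<W\le2\lambda_k\},\quad
  \theta_k=\min\{1,(2-2W/\lambda_k)_+\}.
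$$
Thus $\theta_k=0$ on $E_k$ and $\theta_k=1$ on $\{W\le\lambda_k/2\}$. We introduce
$$
  G_k=\big(\MM(|\na\theta_k|^{3/2})\big)^{2/3},\quad
  H_k=\MM\big(1_{\{W>\lambda_k/2\}}|\na n|\big).
$$
The maximal inequality with $q=4/3$ and \eqref{1.level} give the first of the bounds
\begin{equation}\label{2.GH}
  \lambda_k\int_{Q_T}G_k^2dxdt\le C,\quad
  \sum_{k\ge1}\lambda_k\int_{Q_T}H_k^2dxdt\le C\int_{Q_T}W|\na n|^2dxdt.
\end{equation}
The second one follows from the case $q=2$, since $\sum_k\lambda_k1_{\{W>\lambda_k/2\}}\le4W$.

{\em Step 2: A pointwise estimate.}
For a.e.\ $(x,t)\in E_k$ and a.e.\ $z$, we have $\theta_k(x+z,t)=\int_0^1z\cdot\na\theta_k(x+sz,t)ds$. By Jensen's inequality,
\begin{equation}\label{2.theta}
  \frac1{|B_h|}\int_{B_h(x)}\theta_k^{3/2}dy\le(hG_k(x,t))^{3/2}.
\end{equation}
The decomposition $n=(1-\theta_k^2)n+\theta_k^2n$ yields
$$
  |\na n_h|\le\rho_h*\big((1-\theta_k^2)|\na n|\big)
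  +C\rho_h*(\theta_k|\na\theta_k|)+C|\na\rho_h|*\theta_k^2.
$$
The first term is at most $CH_k$. To the second term we apply H\"older's inequality with exponents $3$ and $3/2$. As $\theta_k^3\le\theta_k^2\le\theta_k^{3/2}$, estimate \eqref{2.theta} then bounds each of the last two terms by $Ch^{1/2}G_k^{3/2}$ on $E_k$. Moreover, $|\na n_h|\le C/h$ everywhere. Therefore,
\begin{equation}\label{2.point}
  |\na n_h|^2\le CH_k^2+C\min\{hG_k^3,h^{-2}\}\quad\mbox{a.e.\ in }E_k.
\end{equation}

{\em Step 3: Averaging over $h$.}
Splitting the sum at $h=1/G_k$, we see that the sum of $\min\{hG_k^3,h^{-2}\}$ over all dyadic $h$ is at most $CG_k^2$. Let $m\in\N$ and $h=2^{-l}$ with $m<l\le2m$. Outside $E_1\cup\dots\cup E_{8m}$, we have $W\le C2^{-4m}\sqrt W$ and hence $W|\na n_h|^2\le C\sqrt W$. It follows from \eqref{2.point} and \eqref{2.GH} that
\begin{align*}
  \frac1m\sum_{l=m+1}^{2m}\int_{Q_T}W|\na n_{2^{-l}}|^2dxdt
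  &\le C\int_{Q_T}\sqrt Wdxdt+C\sum_{k\ge1}\lambda_k\int_{Q_T}H_k^2dxdt\\
  &\phantom{xx}{}+\frac Cm\sum_{k=1}^{8m}\lambda_k\int_{Q_T}G_k^2dxdt\le C,
\end{align*}
uniformly in $m$. Selecting the smallest term on the left for each $m$, we obtain a sequence $h\to0$ along which $\sqrt W\na n_h$ is bounded in $L^2(Q_T)$.

{\em Step 4: Conclusion.}
For a subsequence, $\sqrt W\na n_h\rightharpoonup\xi$ in $L^2(Q_T)$, and $\xi=0$ on $\{W=0\}$. Since $n_h\to n$ boundedly a.e., the functions $W\na n_h=\na(Wn_h)-n_h\na W$ converge to $W\na n$ in the sense of distributions. Hence $\xi=\sqrt W\na n$. The mollified equation $\pa_t(\sigma_h*n)=\diver(\sigma_h*(\sqrt WF))$ may be tested with $\sigma_h*n$, which gives
$$
  \frac12\|\sigma_h*n(T)\|^2+\int_{Q_T}F\cdot\sqrt W\na n_hdxdt
  =\frac12\|\sigma_h*n(0)\|^2.
$$
The limit along the subsequence is \eqref{2.en}.
\end{proof}

\begin{remark}[Optimality]\rm
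The right-hand side of \eqref{1.level} cannot be replaced by $C_0\lambda^\beta$ with $0<\beta<1$. Indeed, let $d=1$, $T<\infty$, $\alpha=1/(2-\beta)$, $W=|\sin\pi x|^\alpha$, and $n=\int_0^xW^{-1}dy$ for $0<x<1$. Then $W,Wn\in H^1(\T)$, the weakened condition holds, and $W\pa_xn=1$. Thus $n$ is a stationary solution with $F=W^{-1/2}$, but the integral in \eqref{2.en} is positive.
\qed
\end{remark}

\section{Existence of solutions to the time-continuous model}\label{sec.ex}

We write $Q=Q_\infty$ and assume that
\begin{equation}\label{3.data}
  0<n^0<1/\eta\ \mbox{ a.e.},\quad a(n^0)\in L^1(\T^d),\quad 0\le W^0\in L^\infty(\T^d).
\end{equation}
Note that $a(z)=1/z+\eta/(1-\eta z)$ is convex and that $a\ge4\eta$.

\begin{definition}\label{def}\rm
A pair $(n,W)$ is a {\em weak solution} if
\begin{enumerate}
\item[(i)] \eqref{2.reg} holds on $Q$, $\operatorname{ess\,inf}n^0\le n\le\operatorname{ess\,sup}n^0$, and $a(n)\in L^\infty(0,\infty;L^1(\T^d))$;
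\item[(ii)] $\sqrt{a(n)}\na W$ and $a(n)\sqrt W\na n$ belong to $L^2(Q)$;
\item[(iii)] for all $t\ge0$ and $\phi\in C^\infty(\T^d)$,
\begin{align}
  \int_{\T^d}(n(t)-n^0)\phi dx&=-\int_{Q_t}a(n)W\na n\cdot\na\phi\,dxds,\label{3.wn}\\
  \int_{\T^d}(W(t)-W^0)\phi dx&=-\int_{Q_t}a(n)\big(\kappa\na W\cdot\na\phi
  +UW|\na n|^2\phi\big)dxds.\label{3.ww}
\end{align}
\end{enumerate}
It is called {\em dissipative} if \eqref{1.level} holds on $Q$ for some $C_0>0$ and, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{3.diss}
  \frac12\frac d{dt}\|W\|^2+\int_{\T^d}a(n)\big(\kappa|\na W|^2+UW^2|\na n|^2\big)dx\le0.
\end{equation}
\end{definition}

By (iii), $n$ and $W$ are weakly continuous in time with values in $L^2(\T^d)$. Our main result is the following theorem.

\begin{theorem}[Global existence]\label{thm.ex}
Let $d\ge1$, $U>0$, $\eta\in(0,1]$, and let \eqref{3.data} hold. Then \eqref{1.n}--\eqref{1.w} has a dissipative weak solution with $W\le\|W^0\|_{L^\infty(\T^d)}$. Every dissipative weak solution satisfies, for all $t\ge0$, $\overline{n(t)}=\overline{n^0}$ and
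\begin{align}
  \frac12\|n(t)\|^2+\int_{Q_t}a(n)W|\na n|^2dxds&=\frac12\|n^0\|^2,\label{3.en}\\
  \int_{\T^d}\Big(W(t)-\frac U2n(t)^2\Big)dx&=\int_{\T^d}\Big(W^0-\frac U2(n^0)^2\Big)dx.\label{3.tot}
\end{align}
If $a(n^0)$ is bounded, every weak solution is dissipative.
\end{theorem}

\begin{remark}[Comments]\rm
1.\ The data admitted in \cite{BrJu18} are exactly those in \eqref{3.data} for which $a(n^0)$ is bounded.

2.\ The solution is a strong limit of the regularized Euler scheme of \cite{BrJu18}. No relation between the time step and the regularization parameter is required, and the quadratic gradient terms converge strongly in $L^1(Q_T)$ for $T<\infty$.

3.\ The theorem does not cover densities that vanish on a set of positive measure, nor the problem in the whole space.
\qed
\end{remark}

\subsection{Properties of weak solutions}

Proposition \ref{prop.en}, applied on $Q_t$ with $F=a(n)\sqrt W\na n$, gives \eqref{3.en} for every dissipative weak solution. The choice $\phi=1$ in \eqref{3.wn}--\eqref{3.ww} then yields mass conservation and \eqref{3.tot}.

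Let $a(n^0)$ be bounded, and let $(n,W)$ be any weak solution. Then $a(n)$ is bounded, so $\pa_tW=\diver G-\mu$ with $G=\kappa a(n)\na W\in L^2(Q)$ and $\mu=Ua(n)W|\na n|^2\in L^1(Q)$. Let $\Theta\in C^2(\R)$. We convolve this equation with $\rho_h$ and multiply it by $\Theta'(\rho_h*W)$. As $h\to0$, this factor converges boundedly a.e., its gradient and $\rho_h*G$ converge in $L^2$, and $\rho_h*\mu$ converges in $L^1$. Hence
\begin{equation}\label{3.chain}
  \int_{\T^d}\Theta(W(t))dx+\int_{Q_t}\big(\kappa a(n)\Theta''(W)|\na W|^2+\Theta'(W)\mu\big)dxds
  =\int_{\T^d}\Theta(W^0)dx.
\end{equation}
For $\Theta(z)=z^2/2$, this is \eqref{3.diss} with equality. The function $\Theta_\lambda(z)=\lambda\int_0^z(1-e^{-s/\lambda})ds$ is convex and increasing on $[0,\infty)$, with $\Theta_\lambda(z)\le\lambda z$ and $\Theta_\lambda''\ge1/e$ on $[0,\lambda]$. Thus $\Theta=\Theta_\lambda$ gives \eqref{1.level}. It remains to construct a solution.

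\subsection{The approximate problem}

We use the following result of \cite[Sections 5.1--5.3]{BrJu18}. Let $\tau,\eps>0$, $0<\delta<1/2$, $\delta\le n^{k-1}\le(1-\delta)/\eta$, and $0\le W^{k-1}\in L^\infty(\T^d)$. Then there exist $n^k,W^k\in H^1(\T^d)$ with $\delta\le n^k\le(1-\delta)/\eta$ and $0\le W^k\le\|W^{k-1}\|_{L^\infty(\T^d)}$ that solve
\begin{align}
  \frac{n^k-n^{k-1}}\tau&=\diver\big(a(n^k)(W^k+\eps)\na n^k\big),\label{3.an}\\
  \frac{W^k-W^{k-1}}\tau&=\kappa\diver\big(a(n^k)\na W^k\big)-Ua(n^k)W^k|\na n^k|^2\label{3.aw}
\end{align}
for test functions in $H^1(\T^d)\cap L^\infty(\T^d)$.

Choose arbitrary sequences $\tau_j,\eps_j,\delta_j\to0$. Let $n_j^0$ be the truncation of $n^0$ at the levels $\delta_j$ and $(1-\delta_j)/\eta$, so that $a(n_j^0)\le a(n^0)$. We iterate \eqref{3.an}--\eqref{3.aw} starting from $(n_j^0,W^0)$ and let $(n_j,W_j)$ be equal to $(n^k,W^k)$ on $((k-1)\tau_j,k\tau_j]$. We abbreviate $t_j=\tau_j\lceil t/\tau_j\rceil$ and
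$$
  a_j=a(n_j),\quad \omega_j=W_j+\eps_j,\quad
  F_j=a_j\sqrt{\omega_j}\na n_j,\quad Z_j=\sqrt{a_j\omega_j}\na n_j.
$$
Summation over $k$ gives
\begin{align}
  \int_{\T^d}(n_j(t)-n_j^0)\phi dx&=-\int_{Q_{t_j}}\sqrt{\omega_j}F_j\cdot\na\phi\,dxds,\label{3.jn}\\
  \int_{\T^d}(W_j(t)-W^0)\phi dx&=-\int_{Q_{t_j}}\Big(\kappa a_j\na W_j\cdot\na\phi
  +U\frac{W_j}{\omega_j}|Z_j|^2\phi\Big)dxds.\label{3.jw}
\end{align}

\subsection{Uniform estimates}

For convex $f\in C^2$, the test function $f'(n^k)$ in \eqref{3.an} leads to
\begin{equation}\label{3.f}
  \int_{\T^d}f(n_j(t))dx+\int_{Q_t}f''(n_j)|Z_j|^2dxds\le\int_{\T^d}f(n_j^0)dx.
\end{equation}
The entropy $f(z)=z\log z+\eta^{-1}(1-\eta z)\log(1-\eta z)$ is bounded and satisfies $f''=a$. Therefore $F_j$ and $Z_j=\sqrt{g(n_j)}F_j$ are bounded in $L^2(Q)$. By approximation, $\int f(n_j(t))dx\le\int f(n_j^0)dx$ for every convex $f$. In particular,
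\begin{equation}\label{3.equi}
  \int_{\T^d}(a_j(t)-K)_+dx\le\int_{\T^d}(a(n^0)-K)_+dx\quad\mbox{for all }K\ge0,
\end{equation}
so $(a_j)$ is equi-integrable on $Q_T$ for $T<\infty$.

The test function $W^k$ in \eqref{3.aw} gives, for $0\le s<t$,
\begin{equation}\label{3.W2}
  \frac12\|W_j(t)\|^2+\int_{s_j}^{t_j}\!\!\int_{\T^d}a_j\big(\kappa|\na W_j|^2
  +UW_j^2|\na n_j|^2\big)dxdt'\le\frac12\|W_j(s)\|^2.
\end{equation}
Thus $\sqrt{a_j}\na W_j$, $\na W_j$, and $\na(W_jn_j)$ are bounded in $L^2(Q)$. Finally, the test function $\Theta_\lambda'(W^k)$ shows that $W_j$ satisfies \eqref{1.level} with a constant independent of $j$.

\subsection{The limit $j\to\infty$}

We pass to subsequences without relabeling them. Below, $T<\infty$ is arbitrary.

{\em Step 1: Convergence of $W_j$.}
By \eqref{3.jw} and the above bounds, $t\mapsto\int W_j(t)\phi dx$ is bounded in $BV(0,T)$ for each smooth $\phi$. Helly's theorem and a diagonal argument give $W_j(t)\rightharpoonup W(t)$ in $L^2(\T^d)$ for every $t$. By dominated convergence, $\rho_h*W_j\to\rho_h*W$ in $L^2(Q_T)$ for fixed $h$. Since $\|W_j-\rho_h*W_j\|_{L^2(Q_T)}\le Ch$, we infer that $W_j\to W$ in $L^2(Q_T)$ and a.e. Estimate \eqref{1.level} is a bound for $\na\min\{W_j,\lambda\}$ in $L^2(Q)$, so it carries over to $W$.

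We may assume that $F_j\rightharpoonup F$ in $L^2(Q)$. Then \eqref{3.jn} shows that $n_j(t)\rightharpoonup n(t)$ for every $t$, where $n$ is weakly continuous, $n(0)=n^0$, and $\pa_tn=\diver(\sqrt WF)$. By weak lower semicontinuity, $\int f(n(t))dx\le\int f(n^0)dx$ holds for $f=a$ and for the distance $f$ to the interval $[\operatorname{ess\,inf}n^0,\operatorname{ess\,sup}n^0]$. Also $\na(W_jn_j)\rightharpoonup\na(Wn)$ in $L^2(Q)$. This proves Definition \ref{def}(i); in particular, $g(n)>0$ a.e.

{\em Step 2: Convergence of $n_j$ on $\{W>0\}$.}
As $\na(W_jn_j)$ is bounded in $L^2(Q)$, we have, uniformly in $j$,
$$
  \int_{Q_T}W_jn_j^2dxdt=\int_{Q_T}W_jn_j\,(\rho_h*n_j)dxdt+O(h).
$$
Here $\rho_h*n_j\to\rho_h*n$ strongly and $W_jn_j\rightharpoonup Wn$ weakly in $L^2(Q_T)$. Letting $j\to\infty$ and then $h\to0$, we find that the left-hand side tends to $\int_{Q_T}Wn^2dxdt$. Hence $\int_{Q_T}W(n_j-n)^2dxdt\to0$, and we may assume that $n_j\to n$ a.e.\ in $\{W>0\}$.

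{\em Step 3: Identification of the flux.}
In the identity
$$
  g(n_j)\omega_j^{3/2}F_j=\omega_j^2\na n_j=\na(\omega_j^2n_j)-2\omega_jn_j\na W_j,
$$
the factors $g(n_j)\omega_j^{3/2}$, $\omega_j^2n_j$, and $\omega_jn_j$ converge boundedly a.e. In the limit, $g(n)W^{3/2}F=\na(W^2n)-2Wn\na W=W^2\na n$. Thus $F=a(n)\sqrt W\na n$ on $\{W>0\}$, and \eqref{3.wn} holds. Moreover,
$$
  1_{\{W>0\}}Z_j\rightharpoonup Z:=\sqrt{a(n)W}\na n\quad\mbox{weakly in }L^2(Q_T).
$$

{\em Step 4: Strong convergence.}
Proposition \ref{prop.en} now applies to $(n,W)$ and gives \eqref{3.en}. Comparing this identity with \eqref{3.f} for $f(z)=z^2/2$, we obtain for every $t>0$
$$
  \limsup_{j\to\infty}\Big(\frac12\|n_j(t)\|^2+\int_{Q_t}|Z_j|^2dxds\Big)
  \le\frac12\|n(t)\|^2+\int_{Q_t}|Z|^2dxds.
$$
Together with the weak convergences, this implies that $n_j(t)\to n(t)$ in $L^2(\T^d)$ and $Z_j\to Z$ in $L^2(Q_T)$, including on the set $\{W=0\}$. Since $0\le W_j/\omega_j\le1$, $W_j/\omega_j\to1$ a.e.\ in $\{W>0\}$, and $Z=0$ on $\{W=0\}$, it follows that
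\begin{equation}\label{3.quad}
  \frac{W_j}{\omega_j}|Z_j|^2\to a(n)W|\na n|^2\quad\mbox{strongly in }L^1(Q_T).
\end{equation}

{\em Step 5: The energy equation.}
We may now assume that $n_j\to n$ a.e.\ in $Q$. By \eqref{3.equi} and Vitali's theorem, $\sqrt{a_j}\to\sqrt{a(n)}$ in $L^2(Q_T)$. Multiplication by $\sqrt{g(n_j)}$ identifies the weak limit of $\sqrt{a_j}\na W_j$ in $L^2(Q)$ as $\sqrt{a(n)}\na W$. Hence $a_j\na W_j\rightharpoonup a(n)\na W$ in $L^1(Q_T)$. This and \eqref{3.quad} turn \eqref{3.jw} into \eqref{3.ww}. Finally, $W_j(s)\to W(s)$ strongly in $L^2(\T^d)$ for a.e.\ $s$, so \eqref{3.diss} follows from \eqref{3.W2} by lower semicontinuity. The proof of Theorem \ref{thm.ex} is complete.
\qed

\section{Large-time behavior}\label{sec.time}

Recall the definition \eqref{1.wstar} of $W_*$.

\begin{theorem}[Convergence to a steady state]\label{thm.time}
Let \eqref{3.data} hold and let $(n,W)$ be a dissipative weak solution. There exist $c,C>0$ such that the following statements hold for $t\ge0$.
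\begin{enumerate}
\item[(i)] If $W_*>0$, then $\|n(t)-\overline{n^0}\|+\|W(t)-W_*\|\le Ce^{-ct}$.
\item[(ii)] If $W_*=0$, then $\|n(t)-\overline{n^0}\|^2+\|W(t)\|\le C/(1+t)$.
\item[(iii)] If $W_*<0$, then $n(t)\to n^\infty$ strongly in $L^2(\T^d)$ as $t\to\infty$, where
$$
  \Var n^\infty=\frac{2|W_*|}U>0,\quad
  \|n(t)-n^\infty\|_{H^{-1}(\T^d)}+\|W(t)\|\le Ce^{-ct}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the simulations]\rm
In \cite[Section 6]{BrJu18}, $U=10$, $\Var n^0=1/16$, and $W^0$ is constant. The threshold is then $W^0=5/16$. For $W^0=1$, the theorem confirms the limit $11/16$ of the energy that is computed there. For $W^0=1/4$, it shows that the limit density has variance $1/80$.
\qed
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm.time}]
{\em Step 1: Decay of the energy.}
Conservation of mass and total energy means that
\begin{equation}\label{4.cons}
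  \overline{W(t)}=W_*+\frac U2\Var n(t).
\end{equation}
Thus $\overline W\ge W^\infty:=\max\{W_*,0\}$, and
$$
  V:=\|W\|^2-(W^\infty)^2=\Var W+\overline W^2-(W^\infty)^2\ge\|W-W^\infty\|^2.
$$
Let $D(t)$ be the integral in \eqref{3.diss}, so that $V'\le-2D$. By \eqref{2.grad} and the Poincar\'e inequality, $\Var W+\Var(Wn)\le CD$. Writing $\overline Wn=Wn-(W-\overline W)n$, we deduce that
$$
  \Var W+\overline W^2\Var n\le CD.
$$
Now we use \eqref{4.cons}. If $W_*>0$, then $\overline W^2-W_*^2\le(U/W_*)\overline W^2\Var n$. If $W_*<0$, then $\Var n\ge2|W_*|/U$. In both cases $V\le CD$. If $W_*=0$, then $\Var n=2\overline W/U$, and the boundedness of $\Var W$ gives $V^{3/2}\le CD$.

Integrating these inequalities, we obtain $V(t)\le Ce^{-ct}$ for $W_*\neq0$ and $V(t)\le C(1+t)^{-2}$ for $W_*=0$. This holds for a.e.\ $t$, and then for all $t$ by weak continuity. For $W_*\ge0$, \eqref{4.cons} gives $\Var n\le(2/U)\sqrt V$, which proves (i) and (ii).

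{\em Step 2: The limit density for $W_*<0$.}
Let $F=a(n)\sqrt W\na n\in L^2(Q)$. By \eqref{3.wn} and Step 1, for $s<t$,
$$
  \Big|\int_{\T^d}(n(t)-n(s))\phi dx\Big|
  \le\|\na\phi\|_{L^\infty(\T^d)}\int_s^t\|W\|^{1/2}\|F\|dt'
  \le Ce^{-cs}\|\na\phi\|_{L^\infty(\T^d)}.
$$
Hence $n(t)$ has a weak limit $n^\infty$. Interpolation with the $L^2$ bound gives the exponential rate in $H^{-1}(\T^d)$. The decay of $W$ also shows that $\sqrt W\in L^1(Q)$, so Proposition \ref{prop.en} applies with $T=\infty$. Together with \eqref{3.en}, it yields
$$
  \|n^\infty\|^2=\|n^0\|^2-2\int_Qa(n)W|\na n|^2dxdt=\lim_{t\to\infty}\|n(t)\|^2.
$$
The convergence is therefore strong, and \eqref{4.cons} determines $\Var n^\infty$.
\end{proof}

\section{Classical solutions and uniqueness}\label{sec.cl}

In this section, we assume that
\begin{equation}\label{5.data}
  n^0,\ W^0\in C^\infty(\T^d),\quad\delta\le n^0\le\frac{1-\delta}\eta,\quad W^0>0
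\end{equation}
for some $\delta>0$.

\begin{theorem}[Global regularity and uniqueness]\label{thm.cl}
There exists $\sigma_0>0$, depending only on $d$, $U$, $\eta$, and $\delta$, with the following property. Let \eqref{5.data} hold and suppose that
$$
  d=1\quad\mbox{or}\quad\max n^0-\min n^0\le\sigma_0.
$$
Then \eqref{1.n}--\eqref{1.w} has exactly one weak solution. This solution is smooth, and $W>0$ in $\T^d\times[0,\infty)$.
\end{theorem}

The equations for $u=(n,W)$ have the diagonal form $\pa_tu_i=b_i(u)\Delta u_i+f_i(u,\na u)$, with smooth coefficients and $b_i>0$ as long as $W>0$ and $0<n<1/\eta$. Scalar Schauder estimates \cite[Chapter IV]{LSU68} and the contraction principle give a smooth solution with $W>0$ on a maximal interval $[0,T)$. By the maximum principle,
\begin{equation}\label{5.max}
  \min n^0\le n\le\max n^0,\quad 0<W\le\max W^0.
\end{equation}
If $T<\infty$, then $W$ is not bounded away from zero on $Q_T$ or, for every $\alpha\in(0,1)$, the $C^{2+\alpha}(\T^d)$ norm of the solution is unbounded. We show that $T=\infty$ and that every weak solution agrees with the smooth one.

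\subsection{A continuation criterion}

\begin{lemma}[Continuation]\label{lem.cont}
There exists $\sigma_0=\sigma_0(d,U,\eta,\delta)>0$ such that $T=\infty$ whenever, for some $R>0$,
$$
  |n(x,t)-n(y,t)|\le\sigma_0\quad\mbox{for all }|x-y|\le R,\ 0\le t<T.
$$
\end{lemma}

\begin{proof}
Suppose that $T<\infty$. Let $p=2d+2$, $u=|\na n|$, $v=|\na\log W|$, and
$$
  X=\int_{\T^d}Wu^{p+2}dx,\quad Y=\int_{\T^d}Wv^{p+2}dx,\quad
  P=\int_{\T^d}Wu^{p-2}|D^2n|^2dx.
$$
In Steps 1 and 2, $c$ and $C$ depend only on $d$, $U$, $\eta$, and $\delta$.

{\em Step 1: A differential inequality.}
Set $b=a(n)W$, so that $|\na b|\le CW(u+v)$. Summing over repeated indices, we compute
\begin{align*}
  \frac1p\frac d{dt}\int_{\T^d}u^pdx
  &=-\int_{\T^d}\pa_k(u^{p-2}\pa_in)\big(b\,\pa_i\pa_kn+\pa_ib\,\pa_kn\big)dx\\
  &\le-4\eta P+C\int_{\T^d}Wu^{p-1}|D^2n|(u+v)dx\le-cP+C(X+Y).
\end{align*}
It is shown in the Appendix that
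\begin{equation}\label{5.fisher}
  \frac d{dt}\int_{\T^d}Wv^pdx\le-cY+CX.
\end{equation}
Hence, for sufficiently large $\Lambda$,
\begin{equation}\label{5.lyap}
  \frac d{dt}\int_{\T^d}(u^p+\Lambda Wv^p)dx\le-c(P+Y)+CX.
\end{equation}

{\em Step 2: Interpolation.}
The function $\tilde n=\rho_R*n$ satisfies $|n-\tilde n|\le\sigma_0$ and $|\na\tilde n|\le C_R$. Integration by parts and Young's inequality give
\begin{align*}
  X&=-\int_{\T^d}(n-\tilde n)\diver(Wu^p\na n)dx+\int_{\T^d}Wu^p\na n\cdot\na\tilde n\,dx\\
  &\le C\sigma_0\int_{\T^d}W\big(u^p|D^2n|+u^{p+1}v\big)dx+C_R\int_{\T^d}Wu^{p+1}dx\\
  &\le C\sigma_0(P+X+Y)+\frac14X+C_R'\max W^0.
\end{align*}
For small $\sigma_0$, the right-hand side of \eqref{5.lyap} is therefore bounded above. We conclude that $\na n\in L^\infty(0,T;L^p(\T^d))$.

{\em Step 3: Bootstrap.}
We use two facts on linear uniformly parabolic equations in divergence form with bounded coefficients and smooth initial data. If the right-hand side lies in $L^q(Q_T)$ with $q>1+d/2$, the solution is bounded and H\"older continuous \cite[Chapter III, \S\S7, 10]{LSU68}. If the coefficients are H\"older continuous and the right-hand side is bounded, the gradient is H\"older continuous \cite[Chapter IV]{Lie96}.

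By Step 2, $f=Ua(n)|\na n|^2\in L^{d+1}(Q_T)$, and
$$
  \pa_t\log W-\kappa\diver(a(n)\na\log W)\ge-f.
$$
Comparison with the solution of the corresponding linear equation shows that $\inf_{Q_T}W>0$. Both \eqref{1.n} and \eqref{1.w} are now uniformly parabolic. We obtain H\"older bounds on $Q_T$ for $n$ and $W$, then for $\na n$, and then for $\na W$. The Schauder estimates finally bound the solution in $C^{2+\alpha}(\T^d)$ for some $\alpha>0$. This contradicts the maximality of $T$.
\end{proof}

In view of \eqref{5.max}, the lemma gives $T=\infty$ if $\max n^0-\min n^0\le\sigma_0$.

\subsection{The one-dimensional case}

Let $d=1$ and suppose that $T<\infty$. We regard $n$, $W$, and $b=a(n)W$ as periodic functions on $\R$. Choose $B>\max|\pa_xn^0|$ and let $N$ solve the linear problem
$$
  \pa_tN=\pa_x(b\,\pa_xN),\quad N(x,0)=Bx,\quad N-Bx\ \mbox{periodic}.
$$
Both $r:=\pa_xN$ and $\pa_xn$ solve $\pa_t\psi=\pa_x^2(b\psi)$. By the maximum principle,
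\begin{equation}\label{5.dom}
  |\pa_xn|\le r,\quad\mbox{and also}\quad\int_0^1r\,dx=B.
\end{equation}
Thus $\frac d{dt}\int N\phi dx=-\int br\phi'dx$ is bounded for every $\phi\in C_c^\infty(\R)$. As $t\to T$, the nondecreasing functions $N(t)$ therefore converge to a nondecreasing function $N_T$, in the sense of distributions and at every continuity point of $N_T$.

\begin{lemma}[Absence of jumps]\label{lem.jump}
The function $N_T$ is continuous.
\end{lemma}

Given the lemma, monotonicity shows that $N(t)\to N_T$ uniformly. Then the family $(N(t))_{t<T}$ is uniformly equicontinuous, and so is $(n(t))_{t<T}$ by \eqref{5.dom}. Lemma \ref{lem.cont} gives a contradiction, so that $T=\infty$.

\begin{proof}[Proof of Lemma \ref{lem.jump}]
Assume that $N_T$ has a jump. After a translation and the addition of a constant, $N_T(0\pm)=\pm A$ with $A>0$. Let $0<\gamma<\eps\le\min\{1,A/2\}$; these numbers are fixed below, first $\eps$ and then $\gamma$. The constants $c$ and $C$ may depend on $A$ and the data, but not on $\eps$ and $\gamma$.

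{\em Step 1: Choice of the scale.}
Set $L=\gamma^{-1/4}$. Choose $R_0>0$ such that $|N_T-A\sgn x|<\gamma$ for $0<|x|\le2R_0$. By monotonicity and the convergence at continuity points, there exists $t_1<T$ such that
$$
  |N(x,t)-A\sgn x|\le\gamma\quad\mbox{for }\frac{R_0}{4L}\le|x|\le R_0,\ t_1\le t<T.
$$
Let $R$ be the smallest positive number such that
\begin{equation}\label{5.R}
  N(R,t)\ge A-\eps,\quad N(-R,t)\le-A+\eps\quad\mbox{for all }t_1\le t<T.
\end{equation}
It exists because $N(\cdot,t_1)$ is continuous, and $R\le R_0/(4L)$. We will show that \eqref{5.R} also holds with $R/2$, which is a contradiction.

The equations and the inequality in \eqref{5.dom} are invariant under the change of variables $(x,t)\mapsto(x/R,(t-T)/R^2)$. Keeping the notation, we may thus take $R=1$, the final time $0$, and $t_1<0$. For $t_1\le t<0$,
\begin{equation}\label{5.pure}
  |N|\le A+\gamma\ \mbox{ for }|x|\le4L,\quad |N|\ge A-\eps\ \mbox{ for }|x|\ge1,
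\end{equation}
and $|N_T-A\sgn x|\le\gamma$ for $0<|x|\le4L$. Let $\zeta(x)=\min\{1,(4-|x|)_+\}$ and
$$
  D(s,t)=\int_s^t\!\!\int_\R Wr^2\zeta^2dxdt',\quad
  S(s,t)=\int_s^t\!\!\int_{-4}^4Wdxdt'.
$$

{\em Step 2: Estimate of the dissipation.}
The function $f(z)=((A+2\gamma)^2-z^2)^{1/2}$ satisfies $-f''\ge c$ and $(f')^2\le f|f''|$. For $\ell\in\{1,L\}$, set $\zeta_\ell(x)=\zeta(x/\ell)$ and $I_\ell(t)=\int f(N(t))\zeta_\ell^2dx$. Then
\begin{align*}
  I_\ell'&=\int_\R b\big(|f''(N)|r^2\zeta_\ell^2-2f'(N)r\zeta_\ell\zeta_\ell'\big)dx
  \ge\int_\R b\Big(\frac12|f''(N)|r^2\zeta_\ell^2-2f(N)(\zeta_\ell')^2\Big)dx.
\end{align*}
For $\ell=1$, \eqref{5.pure} gives $f(N)\le C\sqrt\eps$ on the support of $\zeta'$. For $\ell=L$, we use $\zeta_L\ge\zeta$, the boundedness of $b$, and $\lim_{t\to0}I_L(t)\le CL\sqrt\gamma$. This yields, for $t_1\le s<t<0$,
\begin{align}
  cD(s,t)&\le I_1(t)+C\sqrt\eps\,S(s,t),\label{5.A1}\\
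  I_1(s)+cD(s,0)&\le CL\sqrt\gamma+C|s|/L=C\gamma^{1/4}(1+|s|).\label{5.AL}
\end{align}

{\em Step 3: Estimate of the energy.}
We claim that
\begin{equation}\label{5.B}
  S(s,t)\le CD(s,t)+C\int_{-4}^4W(x,t)dx\quad\mbox{for }t_1\le s<t<0.
\end{equation}
For $x,y\in[-4,4]$, let $K(x,y)=(4+\min\{x,y\})^2(4-\max\{x,y\})^2$. This kernel is symmetric, and
$$
  \pa_x^2K=k(x,y)-16(16-y^2)\delta_{x=y},
$$
where $k=2(4-y)^2$ for $x<y$ and $k=2(4+y)^2$ for $x>y$. Fix $\vartheta\in C_c^\infty(-2,2)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$, and define
$$
  \xi(x,t)=\int_{-2}^2K(x,y)\vartheta(y)r(y,t)dy,\quad|x|\le4.
$$
By \eqref{5.R} and \eqref{5.pure}, $A\le\int\vartheta r\,dy\le C$. As $k\ge8$ for $|y|\le2$, we have
$$
  0\le\xi\le C\zeta^2,\quad|\pa_x\xi|\le C\zeta,\quad\pa_x^2\xi\ge8A-Cr\zeta.
$$
The equation $\pa_tr=\pa_y^2(br)$ and two integrations by parts give
$$
  |\pa_t\xi|\le CWr\zeta+C\int_{-2}^2Wr\,dy.
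$$
Since $\xi$ and $\pa_x\xi$ vanish at $x=\pm4$, testing \eqref{1.w} with $\xi$ leads to
$$
  \kappa\int_{-4}^4b\,\pa_x^2\xi\,dx=\frac d{dt}\int_{-4}^4W\xi dx
  +\int_{-4}^4\big(Ub(\pa_xn)^2\xi-W\pa_t\xi-\kappa W\pa_xa(n)\,\pa_x\xi\big)dx.
$$
We insert the bounds for $\xi$ and use $|\pa_xn|\le r$ and the boundedness of $W$:
$$
  c\int_{-4}^4Wdx\le\frac d{dt}\int_{-4}^4W\xi dx+C\int_{-4}^4W\big(r\zeta+r^2\zeta^2\big)dx.
$$
Young's inequality and integration over $(s,t)$ prove \eqref{5.B}.

{\em Step 4: Smallness of the dissipation.}
We show that, for sufficiently small $\eps$,
\begin{equation}\label{5.small}
  D(t_1,0)\le C\gamma^{1/8},\quad S(t_1,0)\le C.
\end{equation}
Let $t_*=\max\{t_1,-\gamma^{-1/8}\}$. By \eqref{5.AL} and \eqref{5.B},
$$
  \sup_{t_*\le s<0}I_1(s)+D(t_*,0)\le C\gamma^{1/8},\quad S(t_*,0)\le C.
$$
If $t_*=t_1$, this proves \eqref{5.small}. Otherwise, $(t_*,0)$ has length $\gamma^{-1/8}$ and thus contains a time $t_2$ with $\int_{-4}^4W(x,t_2)dx\le C\gamma^{1/8}$. Combining \eqref{5.A1} and \eqref{5.B} on $(t_1,t_2)$, we find that
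$$
  D(t_1,t_2)\le C\gamma^{1/8}+C\sqrt\eps\,D(t_1,t_2).
$$
The left-hand side is finite, since the solution is smooth for $t<0$. We fix $\eps$ such that $C\sqrt\eps\le1/2$ in this inequality. Then $D(t_1,0)\le D(t_1,t_2)+D(t_*,0)\le C\gamma^{1/8}$, and \eqref{5.B} bounds $S(t_1,0)$.

{\em Step 5: Conclusion.}
Fix $0\le\phi\in C_c^\infty(0,1/2)$ with unit integral. For $t_1\le t<0$, the monotonicity of $N$, the Cauchy--Schwarz inequality, and \eqref{5.small} give
\begin{align*}
  N(\tfrac12,t)\ge\int_\R N(t)\phi dx
  &=\int_\R N_T\phi dx+\int_t^0\!\!\int_\R br\phi'dxdt'\\
  &\ge A-\gamma-C\big(S(t_1,0)D(t_1,0)\big)^{1/2}\ge A-\gamma-C\gamma^{1/16}.
\end{align*}
For small $\gamma$, this is at least $A-\eps$. In the same way, $N(-\frac12,t)\le-A+\eps$. This contradicts the minimality of $R$.
\end{proof}

\subsection{Weak--strong uniqueness}

The next lemma holds in any dimension. Together with Theorem \ref{thm.ex}, it completes the proof of Theorem \ref{thm.cl}.

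\begin{lemma}[Weak--strong uniqueness]
Let \eqref{5.data} hold and let $(\hat n,\hat W)$ be the smooth solution on $[0,T)$. Every weak solution $(n,W)$ with the same data coincides with it on $[0,T)$.
\end{lemma}

\begin{proof}
We work on a compact subinterval of $[0,T)$, on which the derivatives of $(\hat n,\hat W)$ are bounded. Set $a=a(n)$, $\hat a=a(\hat n)$, $e=n-\hat n$, $w=W-\hat W$, and $\na e=\na n-\na\hat n$. Then $|a-\hat a|\le C|e|$. By Theorem \ref{thm.ex}, identity \eqref{3.en} holds. We combine it with \eqref{1.n}, tested with $\hat n$, and with the equation for $\hat n$:
$$
  \frac12\frac d{dt}\|e\|^2=-\int_{\T^d}aW\na n\cdot\na e\,dx
  -\int_{\T^d}e\diver(\hat a\hat W\na\hat n)dx.
$$
Insert $\hat W=W-w$. By \eqref{2.grad}, $\int e\diver(W\Phi)dx=-\int W\Phi\cdot\na e\,dx$ for smooth vector fields $\Phi$. Therefore,
\begin{align*}
  \frac12\frac d{dt}\|e\|^2
  &=-\int_{\T^d}\big(aW|\na e|^2+(a-\hat a)W\na\hat n\cdot\na e
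  -e\diver(w\hat a\na\hat n)\big)dx\\
  &\le-\frac12\int_{\T^d}aW|\na e|^2dx+C\|e\|\big(\|e\|+\|w\|+\|\na w\|\big).
\end{align*}
Similarly, \eqref{3.chain} with $\Theta(z)=z^2/2$ gives
\begin{align*}
  \frac12\frac d{dt}\|w\|^2
  &=-\kappa\int_{\T^d}\big(a|\na w|^2+(a-\hat a)\na\hat W\cdot\na w\big)dx\\
  &\phantom{xx}{}-U\int_{\T^d}w\big(aW|\na e|^2+2aW\na e\cdot\na\hat n
  +(aW-\hat a\hat W)|\na\hat n|^2\big)dx\\
  &\le-c\|\na w\|^2+C_1\int_{\T^d}aW|\na e|^2dx+C\big(\|e\|^2+\|w\|^2\big),
\end{align*}
where we used that $w$ is bounded. Gronwall's lemma for $\|w\|^2+2C_1\|e\|^2$, which vanishes at $t=0$, shows that $e=w=0$.
\end{proof}

\begin{appendix}
\section{Calculation of a weighted gradient estimate}

We prove \eqref{5.fisher}. For constant $a$, estimates of this type were developed for chemotaxis-consumption systems by Winkler \cite{Win22}. Let $z=\na\log W$, so that $v=|z|$, and set $\mu=UaWu^2$ with $a=a(n)$. Since $Wv^p=W^{1-p}|\na W|^p$,
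$$
  \frac d{dt}\int_{\T^d}Wv^pdx=\int_{\T^d}\big(\Phi_0\pa_tW+\Phi_i\pa_i\pa_tW\big)dx,
  \quad\Phi_0=(1-p)v^p,\quad\Phi_i=pv^{p-2}z_i.
$$
We insert \eqref{1.w}, integrate by parts, and use $\pa_kW=Wz_k$, $\pa_i\pa_kW=W(\pa_kz_i+z_iz_k)$, and $\pa_k\Phi_0+z_i\pa_k\Phi_i=0$. The result is
\begin{align*}
  \frac d{dt}\int_{\T^d}Wv^pdx
  &=-\kappa\int_{\T^d}W\pa_k\Phi_i\big(a\,\pa_kz_i+z_k\pa_ia\big)dx
  -\int_{\T^d}\mu(\Phi_0-\pa_i\Phi_i)dx.
\end{align*}
Now $\pa_k\Phi_i\pa_kz_i\ge pv^{p-2}|\na z|^2$, $|\pa_k\Phi_i|\le Cv^{p-2}|\na z|$, and $|\na a|\le Cu$. Setting $H=\int_{\T^d}Wv^{p-2}|\na z|^2dx$, we obtain from Young's inequality
$$
  \frac d{dt}\int_{\T^d}Wv^pdx\le-cH+C\int_{\T^d}W\big(u^2v^p+u^4v^{p-2}\big)dx.
$$
Furthermore,
$$
  Y=\int_{\T^d}v^pz\cdot\na Wdx=-\int_{\T^d}W\diver(v^pz)dx\le CY^{1/2}H^{1/2},
$$
so that $Y\le CH$. For any $\beta>0$, the integral of $W(u^2v^p+u^4v^{p-2})$ is at most $\beta Y+C_\beta X$. Choosing $\beta$ small gives \eqref{5.fisher}.
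\end{appendix}

\end{document}
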